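\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{emp}[theorem]{\bf Claim}
\newtheorem{conjecture}{\bf Conjecture}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\\}
\numberwithin{equation}{section}

\begin{document}
\title{{\Large Long monochromatic $t$-tight Berge-cycles in colored hypergraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is known that with more than $r-t+1$ colors, an edge coloring of the complete $r$-uniform hypergraph need not contain a monochromatic Hamiltonian $t$-tight Berge-cycle. In this paper, we determine asymptotically how long a monochromatic cycle is forced, for a wide range of larger numbers of colors. For $r\geq 10^6t$, we show that the $c$-color Ramsey number of the $r$-uniform $t$-tight Berge-cycle of length $n$ is asymptotic to $\big(1+\frac{c+t-r-1}{t(c-1)}\big)n$ if $r-t+2\leq c\leq r+1$, and to $\big(1+\frac{2}{3r+1-c}\big)n$ if $r+1\leq c\leq \frac32(r+1)$. Also, we prove the first formula for all $r>t\geq2$ when $c=r-t+2$ or $c=r-t+3$. The main tool is a fixed point argument on a polytope.
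\end{abstract}

\section{\normalsize Introduction}

Let $r\geq t\geq 2$. An {\it $r$-uniform $t$-tight Berge-cycle} $C_n^{(r,t)}$ consists of a cyclic sequence of $n$ distinct core vertices and $n$ distinct edges of size $r$, one for each set of $t$ consecutive core vertices, such that each edge contains its set. Dorbec, Gravier and S\'ark\"ozy \cite{DGS} defined these cycles to interpolate between Berge-cycles ($t=2$) and tight cycles ($t=r$).

Write $K_N^r$ for the complete $r$-uniform hypergraph on $N$ vertices. The {\it Ramsey number} $R_c(C_n^{(r,t)})$ is the least $N$ such that every $c$-edge coloring of $K_N^r$ has a monochromatic $C_n^{(r,t)}$. Throughout, $r,t,c$ are fixed and $n\to\infty$. Most work on these numbers has concerned the following conjecture, whose case $t=2$ is due to Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp \cite{GLSS}.

\begin{conjecture}{\rm\cite{DGS}}\label{conj}
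If $c\leq r-t+1$, then $R_c(C_n^{(r,t)})=n$ for all large $n$.
\end{conjecture}

For few colors: The conclusion was proved in \cite{DGS} for $c\leq (r-1)/t$, by Omidi and Maherani \cite{OM} for $c\leq (r-2)/(t-1)$, and in \cite{GSS2} for $(r,t,c)=(4,3,2)$. The case $t=2$ was proved asymptotically in \cite{GSS} and exactly by Omidi \cite{Om}.

For more colors: A construction in \cite{DGS} shows that the Ramsey number is at least $\big(1+\frac1{t(c-1)}-o(1)\big)n$ as soon as $c\geq r-t+2$. For $r>t$, the only published asymptotic value in this range that we know of is $R_3(C_n^{(3,2)})\sim 5n/4$, due to Gy\'arf\'as and S\'ark\"ozy \cite{GS}. For $r=t$, two colors and $t\mid n$, Pfenninger \cite{Pf} proved that the value is $(1+1/t+o(1))n$, extending \cite{Hax}.

In this paper, we study $r>t$ beyond the range of Conjecture \ref{conj}. Put
$$d=c-(r-t+1),\qquad d_0=\min\{d,t\},\qquad \lambda=\frac{2d_0}{2(c-1)-3(d-d_0)}.$$
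Call $(r,t,c)$ {\it admissible} if $r>t\geq2$, $d\geq1$, and at least one of the following holds:
\begin{itemize}
\item[(A)] $d\leq 2$;
\item[(B)] $c\leq\frac32(r+1)$ and $d_0\leq 10^{-6}c$.
\end{itemize}
Our main result, Theorem \ref{main}, is that for every admissible triple,
\begin{equation}\label{formula}
\lim_{n\to\infty}\frac{R_c(C_n^{(r,t)})}{n}=1+\frac{\lambda}{t}=
\begin{cases}
1+\dfrac{c+t-r-1}{t(c-1)} & \text{if } c\leq r+1,\\[3mm]
1+\dfrac{2}{3r+1-c} & \text{if } c\geq r+1.
\end{cases}
\end{equation}
By (A), the construction in \cite{DGS} is asymptotically optimal for $c=r-t+2$ and all $r>t$. Condition (B) covers every $c$ from $r-t+2$ to $\frac32(r+1)$ when $r\geq10^6t$. For $c\geq r+1$ the limit does not depend on $t$: asymptotically, the only obstruction to a long monochromatic cycle is that every color may miss many vertices.

The proof follows \L uczak's plan \cite{Lu} of reducing cycles to connected matchings. The new step is Section 3, where Brouwer's theorem reduces the connected matching problem to a rounding problem for $c$ linear functions of $c$ variables. We solve the rounding problem in Section 2, and we construct the cycles in Section 4.

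\section{\normalsize Light subsets for several weight functions}

In this section, we show that a small set can contain a light subset for each of $c$ given weight functions. For real vectors indexed by a finite set, write $x(A)=\sum_{j\in A}x_j$ and $y\cdot x=\sum_jy_jx_j$. We often use the following observation, in which $B$ consists of the $s$ elements of $S$ of least $y$-weight.
\begin{itemize}
\item[$(*)$] If $y\geq0$, $0\leq u\leq1$ and $u(S)\geq s$ for a positive integer $s$, then $S$ has an $s$-subset $B$ with $y(B)\leq y\cdot u$.
\end{itemize}

Under (A) we have $c\geq d+2\geq2d$ and $\lambda=d/(c-1)$. Under (B) we have $3(d-d_0)\leq c$, so $d<0.34c$ and $\lambda\leq 2d_0/(c-2)<2.1\cdot10^{-6}$. Thus every admissible triple satisfies
\begin{equation}\label{basic}
c\leq 2(r-t+1)\qquad\text{and}\qquad 0<\lambda\leq 2/3.
\end{equation}

The case $b=0$ of the next lemma is essentially Todorov's bound for covering designs with few blocks \cite{To}. The proof uses iterated rounding \cite{Ja} and random rounding with alterations \cite{Sr}.

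\begin{lemma}\label{cover}
Let $v\in[0,1]^U$. Suppose that $J_1,\ldots,J_a\subseteq U$ satisfy $v(J_i)\geq1$, and that $h_1,\ldots,h_b\in[0,1]^U$ satisfy $h_i\cdot v\geq240$. Then there is a set $S\subseteq U$ that meets every $J_i$, has $h_i(S)\geq1$ for every $i$, and satisfies
$$|S|\leq\frac{a+b+2v(U)}{3}.$$
\end{lemma}

\pf Given $S_0\subseteq U$, call $J_i$ {\it missed} if $J_i\cap S_0=\emptyset$, and let $a_0$ be the number of missed sets. Consider the pairs $(S_0,u)$ such that
\begin{equation}\label{lp}
u\in[0,\tfrac32]^U,\qquad h_i\cdot u\geq240\ \text{ for all }i,\qquad u(J_i)\geq1\ \text{ for all missed }J_i,
\end{equation}
and
\begin{equation}\label{budget}
3|S_0|+a_0+2u(U\setminus S_0)\leq a+2v(U).
\end{equation}
One such pair is $(\emptyset,v)$. Choose a pair with $|S_0|$ maximum. Keeping $u$ fixed on $S_0$, we may take its other coordinates to form a vertex of the polytope (\ref{lp}) that minimizes $u(U\setminus S_0)$.

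For $j\notin S_0$, let $\deg(j)$ be the number of missed sets containing $j$. Then $\deg(j)+2u_j<3$, since otherwise we could add $j$ to $S_0$. In particular $u_j<3/2$. As we chose a vertex, the set $T=\{j\notin S_0:u_j>0\}$ has at most $a_0+b$ elements.

Let $J_i$ be missed. Each $j\in J_i\cap T$ has either $\deg(j)=1$ and $u_j<1$, or $\deg(j)=2$ and $u_j<1/2$. So $J_i\cap T$ has at least three elements, or it has two elements and one of them has degree $1$. In both cases $\sum_{j\in J_i\cap T}1/\deg(j)\geq3/2$. Summing over the missed sets gives $3a_0/2\leq|T|\leq a_0+b$. Hence
$$a_0\leq2b,\qquad |T|\leq3b,\qquad u(T)\leq 9b/2.$$
If $b=0$, then $a_0=0$ and $S=S_0$ works. In general, the case $b=0$, applied to $\min\{u,1\}$ on $U\setminus S_0$, gives a set $S_1$ meeting all missed sets with $3|S_1|\leq a_0+2u(U\setminus S_0)$. By (\ref{budget}), it remains to satisfy the conditions $h_i(S)\geq 1$ using at most $b/3$ elements outside $S_0$.

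Form a random set $X$ by taking each $j\in U$ independently with probability $p_j=u_j/30$. The expected size of $X\setminus S_0$ is at most $0.15b$. Fix $h=h_i$ and order $U$ by decreasing $h$. For each integer $1\leq m\leq p(U)/4$, let $I_m$ be the shortest initial segment with $p(I_m)\geq4m$, and let $\theta_m$ be the value of $h$ at its last element. Since $h\leq 1$ is decreasing,
$$8\leq h\cdot p\leq4\Big(1+\sum_m\theta_m\Big).$$
So a set having at least $m$ elements in each $I_m$ has $h$-weight at least $\sum_m\theta_m\geq1$. Going through $m=1,2,\ldots$, we extend $X$ to such a set by adding at most one element for each $m$ with $|X\cap I_m|<m$. Markov's inequality for $e^{-|X\cap I_m|}$ shows that the expected number of added elements is at most
$$\sum_{m\geq1}\exp\big(m-1-4m(1-e^{-1})\big)<0.11.$$
Doing this for every $i$ uses at most $0.26b$ elements outside $S_0$ in expectation, which completes the proof.
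\epf

\begin{theorem}\label{round}
Let $(r,t,c)$ be admissible and $\lambda<\kappa<1.1\lambda$. Let $1\leq s\leq d_0$ be an integer, $\ell=r-t+s$, and $\ell<|Y|\leq c$. Suppose that $x\in[0,1]^Y$ has $x(Y)=s+\kappa$, and that $y_1,\ldots,y_c\in[0,\infty)^Y$. Then there is an $\ell$-set $S\subseteq Y$ that contains, for each $i$, an $s$-set $B_i$ with $y_i(B_i)\leq y_i\cdot x$.
\end{theorem}

\pf Say that $S$ {\it serves} $y$ if it contains an $s$-set $B$ with $y(B)\leq y\cdot x$. It suffices to serve all $y_i$ by a set of size at most $\ell$. Put $W=x(Y)/\kappa=1+s/\kappa$. Since $2/\lambda\geq3$,
$$\frac{2s}{\lambda}\leq\frac{2d_0}{\lambda}-3(d_0-s)=2(c-1)-3(d-s).$$
As $\ell+1=c-d+s$, it follows that
\begin{equation}\label{key}
W<c\qquad\text{and}\qquad\frac{c+2W}{3}<\ell+1.
\end{equation}
We consider three cases. The first two cover condition (A).

\bigskip
\noindent\textbf{Case 1.} $s=d$.

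Here $\ell=c-1$ and $\lambda=d/(c-1)$. Some $j\in Y$ has $x_j\leq(d+\kappa)/c\leq\kappa$. By $(*)$, the set $Y\setminus\{j\}$ serves every $y_i$.

\bigskip
\noindent\textbf{Case 2.} $s=1$.

Let $\alpha_i$ be the least number such that the set $J_i$ on which $y_i\leq\alpha_i$ has $x(J_i)\geq\kappa$. The set on which $y_i\geq\alpha_i$ has $x$-weight at least $1$, so $y_i\cdot x\geq\alpha_i$. Thus every set meeting $J_i$ serves $y_i$. Apply Lemma \ref{cover} with $b=0$ and $v=\min\{1,x/\kappa\}$, and use (\ref{key}).

\bigskip
\noindent\textbf{Case 3.} Condition (B) holds.

Now $\kappa<3\cdot10^{-6}$. Let
$$D=\{j\in Y:x_j>25\kappa\},\qquad U=Y\setminus D,\qquad \sigma=x(U)-\kappa=s-x(D).$$
We have $|D|\leq W/25$. If $\sigma\leq0$, then $D$ serves every $y_i$ by $(*)$, and $|D|\leq\ell$ by (\ref{key}). So assume that $\sigma>0$. On $U$, put $v=\min\{1,x/\kappa\}$, so that $x/(25\kappa)\leq v\leq x/\kappa$.

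By a {\it requirement} on $S$ we mean one of the following two conditions:
\begin{itemize}
\item $S\cap J\neq\emptyset$, where $J\subseteq U$ and $x(J)\geq\kappa$;
\item $h(S\cap U)\geq1$, where $h\in[0,1]^U$ and $\sum_{j\in U}h_jx_j\geq1/40$.
\end{itemize}
These have the forms allowed in Lemma \ref{cover}, because $v(J)\geq1$ and $h\cdot v\geq1/(1000\kappa)\geq240$.

\begin{emp}\label{req}
For each $y\in[0,\infty)^Y$ there is a single requirement such that $y$ is served by every set $S\supseteq D$ that satisfies this requirement and the inequality
\begin{equation}\label{spread}
20\,x(S\cap U)\geq x(U).
\end{equation}
\end{emp}

In the proof of the claim, all vectors are restricted to $U$. It suffices to find $u\in[0,1]^U$, supported on $S$, with $u(U)=\sigma$ and $y\cdot u\leq y\cdot x$. Indeed, we can then extend $u$ by the values of $x$ on $D$ and apply $(*)$.

Let $\alpha$ be the least number such that $J=\{j\in U:y_j\leq\alpha\}$ has $x(J)\geq\kappa$. Then $y\cdot x\geq\sigma\alpha$. If $\sigma\leq1$, we require that $S$ meets $J$, and we put weight $\sigma$ on one element of $S\cap J$.

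Now let $\sigma>1$. Let $\mu$ be the least number with $x(\{j:y_j\leq\mu\})\geq\sigma/40$. Then $\mu\geq\alpha$. Define
$$g_j=\max\{0,\,\mu-\max\{y_j,\alpha\}\},\qquad f_j=\max\{0,\,y_j-\mu\},$$
and put $G=g\cdot x$ and $E=f\cdot x$. We have $\max\{y_j,\alpha\}=\mu-g_j+f_j$, and the set on which $y<\alpha$ has $x$-weight less than $\kappa$. Hence
\begin{equation}\label{yx}
y\cdot x\geq\mu(\sigma+\kappa)-G+E-\alpha\kappa\geq\sigma\mu-G+E.
\end{equation}

If $E\geq G$, use the requirement given by $h_j=1/\sigma$ for $y_j\leq\mu$ and $h_j=0$ otherwise. Then $S$ has at least $\sigma$ elements with $y_j\leq\mu$. Spreading weight $\sigma$ evenly over them gives $y\cdot u\leq\sigma\mu\leq y\cdot x$.

Suppose that $E<G$. We choose the requirement so that there is $u'\in[0,1]^U$, supported on $S\cap\{j:y_j<\mu\}$, with $u'(U)\leq\sigma$ and $g\cdot u'\geq20G$.
\begin{itemize}
\item If $\mu-\alpha\geq20G$, require that $S$ meets $J$, and let $u'$ be the indicator of one element of $S\cap J$.
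\item If $\mu-\alpha<20G$, put $h_j=g_j/(20G)$ when this is at least $1/\sigma$, and $h_j=0$ otherwise. Then $h\leq1$. The support of $g$ has $x$-weight at most $\sigma/40$, so $h\cdot x\geq\frac1{20}-\frac1{40}$. Require that $h(S\cap U)\geq1$, and let $u'_j=1/h(S\cap U)$ for $j\in S$ with $h_j>0$. Then $h\cdot u'=1$, which gives both inequalities.
\end{itemize}
By (\ref{spread}), and since $20x_j\leq500\kappa<1$, there is $u\in[0,1]^U$ supported on $S$ with $u(U)=\sigma$ and $u'\leq u\leq\max\{u',20x\}$. As $f$ vanishes on the support of $u'$,
$$y\cdot u\leq\sigma\mu-g\cdot u+f\cdot u\leq\sigma\mu-20(G-E)\leq y\cdot x,$$
where the last step uses (\ref{yx}). This proves the claim.

\medskip
By Lemma \ref{cover}, some $S'\subseteq U$ with $|S'|\leq(c+2v(U))/3$ satisfies the requirements of $y_1,\ldots,y_c$. Since $|D|\leq 2x(D)/(3\kappa)$ and $v(U)\leq x(U)/\kappa$, we have $|D\cup S'|\leq(c+2W)/3$. So $|D\cup S'|\leq\ell$ by (\ref{key}). Extend $D\cup S'$ to an $\ell$-set $S$ by adding elements of largest $x$-weight. It remains to check (\ref{spread}). The set $A=Y\setminus S$ has $|A|\leq c-\ell\leq d<0.34c$.

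If at least $c/50$ elements were added, then $x(A)\leq17x(S\cap U)$, and (\ref{spread}) follows. Otherwise,
$$|S'|>\ell-c/50-|D|>0.66c-0.02c-0.04c=0.6c,$$
so $v(U)>0.4c$. Therefore $v(S\cap U)\geq v(U)-|A|>0.06c$, and $x(S\cap U)>0.06\kappa c>0.06x(Y)$. Again (\ref{spread}) follows.
\epf

\section{\normalsize Monochromatic tight components in colored hypergraphs}

In this section, we prove the fractional form of the upper bound. Consider an edge coloring of a complete $r$-uniform hypergraph on a set $V$. Join two edges if they have the same color and share at least $t-1$ vertices, and call the resulting connected classes of edges {\it components}. A {\it fractional cover} of a component $K$ is a vector $y\in[0,\infty)^V$ such that $y(T)\geq1$ for every $t$-subset $T$ of every edge of $K$.

A color may have many components, whereas Theorem \ref{round} handles only $c$ weight functions. The following lemma will select the $c$ functions that matter. It is close in spirit to Karasev's topological central point theorem \cite{Ka}, and its last step is the usual proof of the Hartman--Stampacchia theorem \cite{HS}.

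For a convex polytope $Q$, let $Q^{(j)}$ be the union of its faces of dimension at most $j$. Call a finite family of linear functions {\it $c$-generic} if, for each face $F$ of dimension at least $c$, any $c$ or fewer members are linearly independent on the linear space parallel to $F$. Such families form a dense set.

\begin{lemma}\label{fixed}
Let $(y_K)$ be a $c$-generic family for $Q$. Let $(O_K)$ be a cover of $Q^{(c)}$ by relatively open sets, such that no point lies in more than $c$ of them. Then some point $q\in Q^{(c-1)}$ minimizes over $Q$ a convex combination of those $y_K$ for which $q\in O_K$.
\end{lemma}

\pf Let $(\varphi_K)$ be a partition of unity on $Q^{(c)}$ subordinate to $(O_K)$. Since $Q$ is contractible, $Q^{(c)}$ is $(c-1)$-connected, and so the inclusion $Q^{(c-1)}\to Q^{(c)}$ is null-homotopic. By the homotopy extension property, it extends to a continuous map $\psi:Q\to Q^{(c)}$. Put
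$$w(q)=\sum_K\varphi_K(\psi(q))\,y_K.$$
Let $\pi$ be the nearest point projection onto $Q$. By Brouwer's theorem, the map $q\mapsto\pi(q-w(q))$ has a fixed point $q$. This means that $w(q)\cdot(q'-q)\geq0$ for all $q'\in Q$. In particular, the linear function $w(q)$ is constant on the smallest face containing $q$. It is a convex combination of at most $c$ of the $y_K$, so this face has dimension at most $c-1$. Hence $\psi(q)=q$, as required.
\epf

\begin{theorem}\label{comp}
Let $(r,t,c)$ be admissible and $|V|=M\geq r$. In every $c$-edge coloring of the complete $r$-uniform hypergraph on $V$, there is a component whose fractional covers all satisfy $y(V)\geq M/(t+\lambda)$.
\end{theorem}

\pf Suppose that every component $K$ has a fractional cover $y_K$ with $y_K(V)<M/(t+\lambda)$. Choose $\kappa\in(\lambda,1.1\lambda)$ and $\eta>0$ such that
\begin{equation}\label{small}
(t+\kappa+\eta r)\,y_K(V)<M\qquad\text{for all }K.
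\end{equation}
Note that $t+\kappa<r$. Write $P(a)=\{x\in[0,1]^V:x(V)=a\}$, and consider the Minkowski sum
$$Q=P(t+\kappa)+\eta P(r).$$
By slightly increasing all their coordinates, we may assume that the $y_K$ are $c$-generic for $Q$, that (\ref{small}) still holds, and that $y_K(T)>1$ for every $t$-subset $T$ of an edge of $K$.

A face $F$ of $Q$ is the set of minimizers of some linear function $w$. Then $F=F'+\eta F''$, where $F'$ and $F''$ are the sets of minimizers of $w$ on $P(t+\kappa)$ and $P(r)$. Equivalently,
$$F''=\{z\in P(r):x+\eta z\in F\text{ for some }x\in P(t+\kappa)\}.$$
So $F''$ depends only on $F$, and the map $F\mapsto F''$ preserves inclusions. Also $\dim F''\leq\dim F$.

Let $Y$ be the set on which $w$ equals its $r$-th smallest coordinate, and let $Z$ be the set on which $w$ is smaller. The vertices of $F''$ are the indicators of the $r$-sets $R$ with $Z\subseteq R\subseteq Z\cup Y$. Either $|Z\cup Y|=r$ and there is just one such set, or $\dim F''=|Y|-1$. Let $\mathcal K(F)$ be the set of components containing at least one of these $r$-sets.

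\begin{emp}\label{few}
If $\dim F\leq c$, then $\mathcal K(F)$ has at most one component of each color.
\end{emp}

It suffices to show that any two of the sets $R$ share $t-1$ vertices. This is clear if $|Z\cup Y|=r$ or $|Z|\geq t-1$. Otherwise $|Z\cup Y|\leq(t-2)+(c+1)$. By (\ref{basic}), two $r$-subsets of $Z\cup Y$ then share at least $2r-(t+c-1)\geq t-1$ vertices.

\begin{emp}\label{heavy}
If $\dim F\leq c-1$ and $q\in F$, then $y_K\cdot q>1$ for some $K\in\mathcal K(F)$.
\end{emp}

Write $q=x+\eta z$ with $x\in F'$ and $z\in F''$. It suffices to find $K\in\mathcal K(F)$ with $y_K\cdot x>1$. Since $x$ minimizes $w$, it vanishes outside $Z\cup Y$ and satisfies $x(Z)=\min\{|Z|,t+\kappa\}$. If $|Z\cup Y|=r$ or $|Z|\geq t$, then each of the sets $R$ has $x(R)\geq t$, and we are done by $(*)$.

Otherwise put $s=t-|Z|\geq1$. Then $x=1$ on $Z$, $x(Y)=s+\kappa$, and $r-t+s<|Y|\leq c$. The last inequalities give $s\leq d$, so $s\leq d_0$. By Claim \ref{few}, we can apply Theorem \ref{round} to the restrictions to $Y$ of the functions $y_K$ with $K\in\mathcal K(F)$, repeating some if there are fewer than $c$. Let $S$ be the resulting set. The $r$-set $Z\cup S$ belongs to a component $K\in\mathcal K(F)$. If $B\subseteq S$ is the $s$-set obtained for $y_K$, then
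$$1<y_K(Z\cup B)\leq y_K\cdot x,$$
which proves the claim.

\medskip
For $q\in Q$, let $F_q$ be the smallest face containing $q$, and define
$$O_K=\{q\in Q^{(c)}:K\in\mathcal K(F_q)\}\setminus\{q\in Q^{(c-1)}:y_K\cdot q\leq1\}.$$
The complement in $Q^{(c)}$ of the first set is a union of closed faces, so $O_K$ is relatively open. These sets cover $Q^{(c)}$, by Claim \ref{heavy} and because $\mathcal K(F)$ is never empty. By Claim \ref{few}, no point lies in more than $c$ of them.

Take the point $q\in Q^{(c-1)}$ and the convex combination $w^*$ given by Lemma \ref{fixed}. By the definition of $O_K$, the minimum of $w^*$ on $Q$ is $w^*\cdot q>1$. But $Q$ contains the point with all coordinates equal to $(t+\kappa+\eta r)/M$. By (\ref{small}), the value of $w^*$ there is less than $1$, a contradiction.
\epf

\section{\normalsize Monochromatic $t$-tight Berge-cycles in colored hypergraphs}

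In this section, we deduce (\ref{formula}) from Theorem \ref{comp}. The two lemmas below adapt the connected matching method \cite{Lu} by standard regularity arguments. We then pass to a random vertex set of bounded size, an idea that is also central in \cite{LS}.

Let $G$ be a $t$-uniform hypergraph (a {\it $t$-graph}) on a set $V$ of $N$ vertices. An {\it ordered edge} is a member of $V^t$ whose entries form an edge. Two ordered edges are {\it close} if they differ in exactly one position. A {\it tight walk} is a sequence of vertices in which any $t$ consecutive terms form an edge. A family $\mathcal B$ of ordered edges is {\it $(\beta,L)$-linked} if, for all $a,b\in\mathcal B$, there are at least $\beta N^{tL}$ sequences $z\in V^{tL}$ such that $azb$ is a tight walk.

\begin{lemma}\label{link}
For every $t\geq2$ and $\delta>0$ there are $\beta>0$ and $k_0$ such that the following holds for large $N$. Every $t$-graph on $N$ vertices has at most $k_0$ disjoint families of ordered edges, each $(\beta,L)$-linked for some $L\leq k_0$, such that all but at most $\delta N^{t+1}$ close pairs lie within one family.
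\end{lemma}

\pf We may assume that $\delta\leq1$. Define a graph $\Omega$ on $V^t$ by joining distinct $a$ and $b$ if all members of $\prod_i\{a_i,b_i\}$ are ordered edges. Concatenating the vertices of a walk in $\Omega$ gives a tight walk.

Put $\eta=\frac12(\delta/2t)^{2^{t+1}}$. Call a close pair {\it poor} if it has fewer than $\eta N^t$ common neighbors in $\Omega$. We first show that at most $\delta N^{t+1}/2$ pairs are poor. Otherwise, for some position, say the first, the poor pairs differing there form a set $\mathcal P$ of tuples $(a_1,a_1',a_2,\ldots,a_t)$ of density at least $\delta/2t$ in $V^{t+1}$. By $t+1$ applications of the Cauchy--Schwarz inequality, there are at least $2\eta N^{2t+2}$ pairs $(p,p')$ with $\prod_i\{p_i,p_i'\}\subseteq\mathcal P$. Fix $p\in\mathcal P$ with at least $2\eta N^{t+1}$ partners $p'=(b_1,b_1',b_2,\ldots,b_t)$. The tuples $(b_1,b_2,\ldots,b_t)$ give at least $2\eta N^t-2$ common neighbors of the poor pair $p$, a contradiction.

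Let $\gamma$ be small compared with $\eta$. The degree form of the Regularity Lemma \cite{KS} gives an exceptional set $U_0$ of size at most $\gamma N^t$, a partition of the rest of $V^t$ into a bounded number $k$ of equal clusters, and a spanning subgraph $\Omega'$ of $\Omega$ with the following properties. Each vertex loses at most $(\eta/8+\gamma)N^t$ edges, the clusters are independent, and each pair of clusters is $\gamma$-regular of density $0$ or at least $\eta/8$. The pairs of positive density form the reduced graph.

Consider the vertices of $\Omega'-U_0$ with degree at least $\eta N^t/2$ in that graph. Put two of them in the same family if their clusters are joined by an even walk in the reduced graph. A close pair that is not poor and avoids $U_0$ has at least $\eta N^t/2$ common neighbors in $\Omega'-U_0$, so it lies within one family. At most $2t\gamma N^{t+1}\leq\delta N^{t+1}/2$ close pairs meet $U_0$.

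Finally, let $a$ and $b$ belong to one family. Each is adjacent in $\Omega'$ to at least an $\eta/2$ fraction of some cluster. These two clusters are joined by an even walk, and hence by a walk of length exactly $2k$. Counting along its regular pairs gives at least $\beta N^{t(2k+1)}$ walks from the neighborhood of $a$ to that of $b$, where $\beta>0$ depends only on $t$ and $\delta$. So we can take $L=2k+1$.
\epf

A {\it shift} of $\mathcal B$ is a sequence $v_0,\ldots,v_t$ of distinct vertices such that $(v_0,\ldots,v_{t-1})$ and $(v_1,\ldots,v_t)$ belong to $\mathcal B$. Call $\mathcal B$ {\it flexible} if it has $t$ vertex-disjoint shifts.

\begin{lemma}\label{embed}
Fix $t,L$ and $\beta,\delta,\xi\in(0,1)$. Let $N$ be large and $n\geq\xi N$. Suppose that a $t$-graph $G$ on $N$ vertices has no tight cycle of length $n$, and that $\mathcal B$ is flexible and $(\beta,L)$-linked. Then there is $y\in[0,1]^V$ with $y(V)\leq n/t+\xi N$, such that all but at most $\delta N^t$ members of $\mathcal B$ have $y$-weight at least $1$.
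\end{lemma}

\pf Only $O(N^{tL-1})$ sequences in $V^{tL}$ repeat a vertex or contain a given vertex. So for any $a,b\in\mathcal B$ we can greedily find linearly many disjoint sequences $z$, without repeated vertices, such that $azb$ is a tight walk. By Chernoff's inequality, a random choice gives a set $A$ of at most $\xi N/4$ vertices that contains linearly many of these sequences for every pair $a,b$. Let $X$ be the vertex set of $t$ disjoint shifts.

Let $\gamma$ be small in terms of $t,\delta,\xi$. Apply the weak hypergraph regularity lemma \cite{Ch} to the $t$-graph on $V\setminus(A\cup X)$ formed by the underlying sets of members of $\mathcal B$. We obtain an exceptional set $V_0$ of size at most $\gamma N$ and a bounded number $k\geq1/\gamma$ of clusters of equal size $m$. All but at most $\gamma k^t$ of the $t$-sets of clusters are regular, meaning that passing to subsets of size at least $\gamma m$ changes the density by at most $\gamma$. The regular $t$-sets of density at least $2\gamma$ form the reduced $t$-graph. Let $\nu$ be its fractional matching number, which equals its fractional vertex cover number.

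Suppose first that $\nu m\leq n/t+\xi N/2$. Give each vertex of a cluster the weight of that cluster in an optimal fractional vertex cover, and give weight $1$ to the vertices of $A\cup X\cup V_0$. Then $y(V)\leq n/t+\xi N$. A member of $\mathcal B$ of weight less than $1$ has two vertices in one cluster, or lies in an irregular or sparse $t$-set of clusters. There are $O_t(\gamma)N^t\leq\delta N^t$ such members, as required.

Now suppose that $\nu m>n/t+\xi N/2$. We construct a tight cycle of length $n$. Take a basic optimal fractional matching $\phi$; it has at most $k$ edges of positive weight. To each such edge $e$, assign a subset of size $\lfloor\phi(e)m\rfloor$ of each of its clusters, with all assigned subsets disjoint.

Consider the $t$ subsets assigned to $e$, and suppose that each has $m'\geq\gamma m$ unused vertices. For some order of these subsets, the product of their unused parts contains at least $\gamma (m')^t/t!$ members of $\mathcal B$. Repeatedly delete all tuples with $t-1$ given entries whenever fewer than $\gamma m'/(2t\cdot t!)$ of them remain. This deletes at most half of the tuples. Starting from a surviving tuple, replace its entries cyclically by new vertices, always staying among the surviving tuples. This gives a tight path made of at least $\gamma m'/(2t\cdot t!)$ consecutive blocks of $t$ vertices, each block a member of $\mathcal B$. Remove the path and repeat.

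Altogether we obtain a bounded number of disjoint paths, covering at least $t(\nu m-k-\gamma km)\geq n$ vertices. Add $j$ of the shifts in $X$, where $0\leq j<t$ and $j\equiv n\pmod t$. All these paths begin and end with members of $\mathcal B$. So they can be joined into a tight cycle by disjoint sequences of $tL$ vertices from $A\setminus X$. Its length is at least $n$ and is congruent to $n$ modulo $t$. Before joining, we may remove end blocks from the long paths, which reduces the length in steps of $t$ down to a bounded value. Thus we can obtain length exactly $n$, a contradiction.
\epf

\begin{theorem}\label{main}
If $(r,t,c)$ is admissible, then $R_c(C_n^{(r,t)})=(1+\lambda/t+o(1))\,n$. That is, {\rm(\ref{formula})} holds.
\end{theorem}

\pf We begin with the lower bound, for which there are two constructions.

\bigskip
\noindent\textbf{Case 1.} $c\leq r+1$, that is, $d\leq t$.

This is the coloring of \cite{DGS}, with the sizes of the parts adjusted to $d$. Let $m=\lfloor\frac{dn-1}{t(c-1)}\rfloor$. In a set of $n-1+m$ vertices, choose disjoint $m$-sets $A_1,\ldots,A_{c-1}$, with union $A$. Give an edge a color $i<c$ for which it misses $A_i$, if there is one, and color $c$ otherwise. The edges of a color $i<c$ lie within $n-1$ vertices. An edge of color $c$ has at most $r-c+1=t-d$ vertices outside $A$, so each of its $t$-subsets has at least $d$ vertices in $A$. A copy of $C_n^{(r,t)}$ in color $c$ would therefore give $dn\leq t|A|<dn$.

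\bigskip
\noindent\textbf{Case 2.} $r+1\leq c\leq\frac32(r+1)$.

We use a covering design as in \cite{To}. Let $j=c-r-1$, so that $3j\leq c$. Let $\Gamma$ be the disjoint union of $j$ triangles and $c-3j$ single edges. It has $c$ edges, $3r+3-c$ vertices, and vertex cover number $c-j=r+1$. Replace each vertex of $\Gamma$ by a part of size $\lfloor\frac{n-1}{3r+1-c}\rfloor$. Every $r$-set misses both parts of some edge of $\Gamma$, and we use that edge as its color. Then the $r$-sets of each color lie within $n-1$ vertices.

\bigskip
For the upper bound, fix $\zeta>0$ and let $N=\lceil(1+\lambda/t+\zeta)n\rceil$, with $n$ large. Suppose that a $c$-edge coloring of $K_N^r$ on $V$ has no monochromatic $C_n^{(r,t)}$. Choose a constant $\xi>0$ such that
$$n\geq\xi N\qquad\text{and}\qquad\frac{n}{tN}+2\xi<\frac1{t+\lambda}.$$
Next choose a constant $M>\max\{r,t/\xi\}$ with $cM^t\exp(-2(\xi M-t)^2/M)<1/4$, and put $\delta=1/(8cM^{t+1})$.

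As in \cite{OM}, let $G_i$ be the $t$-graph of those $t$-sets that lie in at least $r-t+1$ edges of color $i$. An $r$-set contains at most $r-t+1$ edges of a $t$-uniform tight cycle of length $n>r$. By Hall's theorem, such a cycle in $G_i$ would give a $C_n^{(r,t)}$ of color $i$. So no $G_i$ has a tight cycle of length $n$.

Apply Lemma \ref{link} with $\delta$ to each $G_i$. For each flexible family $\mathcal B$, take a vector $y_{\mathcal B}$ from Lemma \ref{embed}, applied with $\delta/k_0$. For each other family $\mathcal B$, a maximal collection of disjoint shifts gives a set $X_{\mathcal B}$ of fewer than $t(t+1)$ vertices meeting all its shifts.

\begin{emp}\label{sample}
There is an $M$-set $S\subseteq V$ with the following properties, for every color $i$ and every family $\mathcal B$.
\begin{itemize}
\item[\rm(i)] All $t$-subsets of every edge of color $i$ inside $S$ belong to $G_i$.
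\item[\rm(ii)] Every close pair of ordered edges of $G_i$ inside $S$ lies within one family.
\item[\rm(iii)] If $\mathcal B$ is not flexible, then $S\cap X_{\mathcal B}=\emptyset$.
\item[\rm(iv)] If $\mathcal B$ is flexible, then its members inside $S$ have $y_{\mathcal B}$-weight at least $1$.
\item[\rm(v)] If $\mathcal B$ is flexible and has a member inside $S$, then $y_{\mathcal B}(S)<M/(t+\lambda)$.
\end{itemize}
\end{emp}

Choose a uniformly random sequence of $M$ distinct vertices, and let $S$ be its set of entries. A given $j$-set lies in $S$ with probability at most $(M/N)^j$. At most $c(r-t)N^t$ edges can violate (i), and $r>t$. So (i) and (iii) fail with probability $o(1)$. Each of (ii) and (iv) fails with probability at most $c\delta M^{t+1}=1/8$.

For (v), fix a color $i$ and an ordered list of $t$ positions of the sequence, and condition on the vertices in these positions. They form a member of at most one flexible family $\mathcal B$ of $G_i$. By Hoeffding's inequality for sampling without replacement, the conditional probability that
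$$y_{\mathcal B}(S)>\frac MN\,y_{\mathcal B}(V)+\xi M$$
is at most $\exp(-2(\xi M-t)^2/M)$. The right-hand side of the displayed inequality is less than $M/(t+\lambda)$. Summing over at most $cM^t$ choices shows that (v) fails with probability less than $1/4$. This proves the claim.

\medskip
Let $K$ be any component of the coloring induced on $S$, say of color $i$. Since $r>t$, any two ordered $t$-tuples of distinct vertices in one edge of $K$ are joined, within that edge, by a chain of close pairs. Two edges of $K$ sharing $t-1$ vertices contain $t$-tuples that are equal or close. By (i) and (ii), all ordered $t$-subsets of all edges of $K$ therefore belong to a single family $\mathcal B$.

Any $t+1$ vertices of an edge of $K$ form a shift of $\mathcal B$, so $\mathcal B$ is flexible by (iii). By (iv) and (v), the restriction of $y_{\mathcal B}$ to $S$ is a fractional cover of $K$ of total weight less than $M/(t+\lambda)$. This holds for every component $K$, contradicting Theorem \ref{comp}.
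\epf

Taking $t=2$ in Theorem \ref{main} gives the following result for ordinary Berge-cycles.

\begin{theorem}
For every $r\geq3$, we have $R_{r+1}(C_n^{(r,2)})=\big(\frac{r+1}{r}+o(1)\big)n$. For all sufficiently large $r$ and every $c$ with $r+1\leq c\leq\frac32(r+1)$,
$$R_c(C_n^{(r,2)})=\Big(\frac{3r+3-c}{3r+1-c}+o(1)\Big)n.$$
\end{theorem}

The constant $10^{-6}$ is needed only in Case 3 of Theorem \ref{round}, and we have not optimized it. We do not know whether (\ref{formula}) holds for all $r>t\geq2$ and all $r-t+2\leq c\leq\min\{2(r-t+1),\frac32(r+1)\}$.

\footnotesize
\begin{thebibliography}{99}

\bibitem{Ch} F.R.K. Chung, Regularity lemmas for hypergraphs and quasi-randomness, {\em Random Structures Algorithms} {\bf 2} (1991), 241--252.

\bibitem{DGS} P. Dorbec, S. Gravier and G.N. S\'ark\"ozy, Monochromatic Hamiltonian $t$-tight Berge-cycles in hypergraphs, {\em J. Graph Theory} {\bf 59} (2008), 34--44.

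\bibitem{GLSS} A. Gy\'arf\'as, J. Lehel, G.N. S\'ark\"ozy and R.H. Schelp, Monochromatic Hamiltonian Berge-cycles in colored complete uniform hypergraphs, {\em J. Combin. Theory Ser. B} {\bf 98} (2008), 342--358.

\bibitem{GS} A. Gy\'arf\'as and G.N. S\'ark\"ozy, The $3$-colour Ramsey number of a $3$-uniform Berge cycle, {\em Combin. Probab. Comput.} {\bf 20} (2011), 53--71.

\bibitem{GSS2} A. Gy\'arf\'as, G.N. S\'ark\"ozy and E. Szemer\'edi, Monochromatic Hamiltonian $3$-tight Berge cycles in $2$-colored $4$-uniform hypergraphs, {\em J. Graph Theory} {\bf 63} (2010), 288--299.

\bibitem{GSS} A. Gy\'arf\'as, G.N. S\'ark\"ozy and E. Szemer\'edi, Monochromatic matchings in the shadow graph of almost complete hypergraphs, {\em Ann. Combin.} {\bf 14} (2010), 245--249.

\bibitem{HS} P. Hartman and G. Stampacchia, On some non-linear elliptic differential-functional equations, {\em Acta Math.} {\bf 115} (1966), 271--310.

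\bibitem{Hax} P. Haxell, T. \L uczak, Y. Peng, V. R\"odl, A. Ruci\'nski and J. Skokan, The Ramsey number for $3$-uniform tight hypergraph cycles, {\em Combin. Probab. Comput.} {\bf 18} (2009), 165--203.

\bibitem{Ja} K. Jain, A factor $2$ approximation algorithm for the generalized Steiner network problem, {\em Combinatorica} {\bf 21} (2001), 39--60.

\bibitem{Ka} R.N. Karasev, A topological central point theorem, {\em Topology Appl.} {\bf 159} (2012), 864--868.

\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's Regularity Lemma and its applications in graph theory, in {\em Combinatorics, Paul Erd\H{o}s is Eighty}, Vol. 2, J\'anos Bolyai Math. Soc., 1996, 295--352.

\bibitem{LS} R. Lang and N. Sanhueza-Matamala, A hypergraph bandwidth theorem, arXiv:2412.14891.

\bibitem{Lu} T. \L uczak, $R(C_n,C_n,C_n)\leq(4+o(1))n$, {\em J. Combin. Theory Ser. B} {\bf 75} (1999), 174--187.

\bibitem{Om} G.R. Omidi, A proof for a conjecture of Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp on Berge-cycles, arXiv:1404.3385.

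\bibitem{OM} G.R. Omidi and L. Maherani, Monochromatic Hamiltonian Berge-cycles in colored hypergraphs, arXiv:1403.2894.

\bibitem{Pf} V. Pfenninger, On $k$-uniform tight cycles: the Ramsey number for $C_{kn}^{(k)}$ and an approximate Lehel's conjecture, arXiv:2406.14468.

\bibitem{Sr} A. Srinivasan, New approaches to covering and packing problems, in {\em Proc. 12th ACM--SIAM Symposium on Discrete Algorithms}, 2001, 567--576.

\bibitem{To} D.T. Todorov, On some covering designs, {\em J. Combin. Theory Ser. A} {\bf 39} (1985), 83--101.

\end{thebibliography}
\end{document}
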